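\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb,amsmath}

\title[Rationality of the inner products: a short proof]{\bf A short proof of the rationality of the inner products of spherical $s$-distance $t$-designs for $t \geq 2s-2$, $s \geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
Boyvalenkov, Nozaki and Safaei showed that, in dimensions $n \geq 3$, the icosahedron is the only spherical $s$-distance $t$-design with $t \geq 2s-2$ and $s \geq 3$ that has an irrational inner product. We give a short proof which treats all $s \geq 3$ at once. It needs neither Suzuki's classification of multiple $Q$-polynomial structures nor an analysis of distance distributions.
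\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $n \geq 3$, and $\mu$ is the rotation invariant probability measure on the unit sphere $\mathbb{S}^{n-1} \subset \mathbb{R}^n$. By a spherical code we mean a nonempty finite subset of $\mathbb{S}^{n-1}$. The following notion is due to Delsarte--Goethals--Seidel \cite{DGS}.

\begin{definition}
A code $C \subset \mathbb{S}^{n-1}$ is a {\it spherical $t$-design} if every polynomial $f$ on $\mathbb{R}^n$ with $\deg f \leq t$ satisfies
\[ \frac{1}{|C|} \sum_{z \in C} f(z)=\int_{\mathbb{S}^{n-1}} f(z)\, d\mu(z). \]
\end{definition}

We write $A(C)$ for the set of inner products of distinct points of $C$, and call $C$ an {\it $s$-distance set} if $|A(C)|=s$. The $s$-distance $t$-designs with $t \geq 2s-2$ give rise to $Q$-polynomial association schemes \cite{DGS}. Among them are the tight designs, the codes attaining the Levenshtein bound \cite{Lev92}, and the sharp configurations of Cohn--Kumar \cite{CK07}.

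Rationality of the inner products is a key step in the nonexistence theorems of Bannai--Damerell \cite{BD1,BD2} for tight designs. It is obtained by comparing the ranks of the primitive idempotents of the scheme. For the form of this argument that uses automorphisms of $\mathbb{C}$, see Hoggar \cite{Hog84}, with the correction by Lyubich \cite{Lyu09} and the extension by Nasmith \cite{Nas23}. All the ranks are known for a tight design. In general the last one depends on the unknown cardinality $|C|$, and the comparison is inconclusive.

Boyvalenkov--Nozaki--Safaei \cite{BNS} proved that the inner products are nevertheless rational whenever $t \geq 2s-2$ and $s \geq 3$, unless $C$ is the icosahedron. They observed that an irrational inner product yields a field automorphism $\sigma$ which interchanges the idempotents $E_1$ and $E_s$, and the bulk of their proof consists in excluding this interchange. For $s \geq 6$ they apply Suzuki's classification of multiple $Q$-polynomial structures \cite{S98}. For each of $s=3,4,5$ they analyze the equations for the distance distribution, with several subcases. Two alternative arguments in \cite[Section 4]{BNS}, one via Levenshtein polynomials and one due to Bannai, require the stronger hypothesis $t \geq 2s-1$.

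In this paper we prove the full theorem by one argument for all $s \geq 3$. We start from the same interchange, and note that it leaves the entrywise product of $E_1$ and $E_s$ fixed. This forces
\[ Q_{s-1}(a)=a\,a^\sigma=\pm a^2 \]
for every inner product $a$, where $Q_{s-1}$ is the normalized Gegenbauer polynomial of degree $s-1$. Squaring and averaging over the design then gives $n=s=3$. About the sphere we use only the addition formula, the dimensions of the spaces of harmonics, and the fourth moment.

Section 2 contains the complete proof, including the two known facts from which it starts. In Section 3 we recover the statements on sharp configurations and on the Levenshtein bound.

\section{The case $s \geq 3$}

We first recall some standard facts on spherical harmonics (see \cite{DGS}). The homogeneous harmonic polynomials of degree $k$ on $\mathbb{R}^n$ form a space of dimension
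\[ h_k=\binom{n+k-2}{n-2}+\binom{n+k-3}{n-2}. \]
Thus $h_0=1$, $h_1=n$, $h_2=(n-1)(n+2)/2$, and the sequence $(h_k)$ is strictly increasing because $n \geq 3$. Let $Q_k$ be the Gegenbauer polynomial of degree $k$ for $\mathbb{S}^{n-1}$ with $Q_k(1)=1$, so that
\[ Q_0(u)=1, \qquad Q_1(u)=u, \qquad Q_2(u)=\frac{nu^2-1}{n-1}. \]
For $x,y \in \mathbb{S}^{n-1}$ the addition formula gives
\begin{equation} \label{eq:add}
\int_{\mathbb{S}^{n-1}} Q_k(\langle x,z \rangle)\, Q_l(\langle z,y \rangle)\, d\mu(z)=\frac{\delta_{kl}}{h_k}\, Q_k(\langle x,y \rangle),
\end{equation}
and the fourth moment of the sphere is
\begin{equation} \label{eq:four}
\int_{\mathbb{S}^{n-1}} \langle x,z \rangle^4\, d\mu(z)=\frac{3}{n(n+2)}.
\end{equation}

Let $C \subset \mathbb{S}^{n-1}$ be an $s$-distance $t$-design with $t \geq 2s-2$. For later use we allow $s \geq 2$ in the next two lemmas. Let $\mathfrak{A}$ be the space of complex matrices indexed by $C$ whose $(x,y)$ entry depends only on $\langle x,y \rangle$. It has dimension $s+1$, contains the identity matrix $I$, and is closed under the entrywise product $\circ$. Put
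\[ E_k=\frac{h_k}{|C|} \bigl( Q_k(\langle x,y \rangle) \bigr)_{x,y \in C} \quad (0 \leq k \leq s-1), \qquad E_s=I-\sum_{k=0}^{s-1} E_k. \]

\begin{lemma}[Delsarte--Goethals--Seidel \cite{DGS}] \label{lem:DGS}
The matrices $E_0,\ldots,E_s$ form a basis of $\mathfrak{A}$ and satisfy $E_kE_l=\delta_{kl}E_k$. Hence $\mathfrak{A}$ is an algebra and they are its primitive idempotents. For $k \leq s-1$ the rank of $E_k$ is $h_k$.
\end{lemma}

\begin{proof}
For $k,l \leq s-1$ the integrand in \eqref{eq:add} has degree at most $t$. Replacing the integral by the average over $C$ gives $E_kE_l=\delta_{kl}E_k$, and so $E_k$ has rank $\tr E_k=h_k$. The relations involving $E_s$ follow from its definition. Also $E_s \neq 0$, since the polynomial $\sum_{k<s} h_kQ_k$ of degree $s-1$ cannot vanish at all $s$ points of $A(C)$. These $s+1$ nonzero orthogonal idempotents are linearly independent, hence a basis.
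\end{proof}

Field automorphisms $\sigma$ of $\mathbb{C}$ act on matrices entry by entry, and every irrational number is moved by some such $\sigma$ (see \cite{Yale}). The next observation appears in the proof of \cite[Theorem 2.6]{BNS}, where, following Martin--Williford \cite{MW09}, the Galois group of the splitting field is used instead.

\begin{lemma} \label{lem:swap}
If $A(C) \not\subset \mathbb{Q}$, then some automorphism $\sigma$ of $\mathbb{C}$ interchanges $E_1$ and $E_s$ and fixes all the other $E_k$.
\end{lemma}

\begin{proof}
Choose $\sigma$ moving an element of $A(C)$, so that $E_1^\sigma \neq E_1$. The map $M \mapsto M^\sigma$ is a ring automorphism of $\mathfrak{A}$, so it permutes the primitive idempotents, and it preserves ranks. As $E_0,\ldots,E_{s-1}$ have distinct ranks, $E_1^\sigma=E_s$. Then $E_1$ and $E_s$ are the only two primitive idempotents of equal rank, and the claim follows.
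\end{proof}

We come to the main theorem, first proved in \cite{BNS}.

\begin{theorem} \label{thm:main}
Let $n \geq 3$, $s \geq 3$ and $t \geq 2s-2$. If a spherical $s$-distance $t$-design $C \subset \mathbb{S}^{n-1}$ has an irrational inner product, then $n=s=3$ and $C$ is the vertex set of a regular icosahedron.
\end{theorem}

\begin{proof}
Take $\sigma$ as in Lemma \ref{lem:swap} and write $E_1 \circ E_s=\sum_{k=0}^s c_kE_k$. For $k \leq s-2$ the polynomial $uQ_k(u)$ has degree at most $s-1$, so $E_1 \circ E_k$ is a linear combination of $E_0,\ldots,E_{s-1}$. Therefore
\[ c_kh_k=\tr\bigl((E_1 \circ E_s)E_k\bigr)=\tr\bigl((E_1 \circ E_k)E_s\bigr)=0 \qquad (0 \leq k \leq s-2), \]
both traces being the sum of the entries of $E_1 \circ E_k \circ E_s$. In particular $c_1=0$, since $s \geq 3$. But $\sigma$ fixes $E_1 \circ E_s$ and sends $E_1$ to $E_s$, whence $c_s=c_1^\sigma=0$. Thus $E_1 \circ E_1^\sigma$ is a multiple of $E_{s-1}$. Comparing entries, and finding the constant from the diagonal, we get
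\[ Q_{s-1}(a)=a\,a^\sigma \qquad \text{for all } a \in A(C) \cup \{1\}. \]
Again since $s \geq 3$, the automorphism $\sigma$ fixes $E_2$. So it fixes $Q_2(a)$, hence $a^2$, and $a^\sigma=\pm a$. Consequently
\begin{equation} \label{eq:key}
Q_{s-1}(\langle x,z \rangle)^2=\langle x,z \rangle^4 \qquad \text{for all } x,z \in C.
\end{equation}
Both sides have degree at most $2s-2 \leq t$ in $z$. Averaging over $z \in C$ and using \eqref{eq:add} and \eqref{eq:four}, we obtain $1/h_{s-1}=3/(n(n+2))$. Hence
\[ \frac{n(n+2)}{3}=h_{s-1} \geq h_2=\frac{(n-1)(n+2)}{2}, \]
that is, $n \leq 3$. So $n=3$ and equality holds, which means that $s=3$.

It remains to recognize $C$. Adding the ranks of the $E_k$ gives $|C|=1+3+5+3=12$. Equation \eqref{eq:key} reads $(3a^2-1)/2=\pm a^2$, so $A(C)=\{-1,\pm 1/\sqrt{5}\}$. Take any $x \in C$ as the north pole. The points of $C$ other than $\pm x$ lie on the two circles $\langle x,z \rangle=\pm 1/\sqrt{5}$. Two of them on the same circle, with longitudes differing by $\varphi$, have inner product $(1+4\cos\varphi)/5 \leq 1/\sqrt{5}$, so that $\cos\varphi \leq (\sqrt{5}-1)/4=\cos(2\pi/5)$. Each circle therefore carries at most five points, and five only if they form a regular pentagon. Since $|C|=12$, both circles carry regular pentagons and $-x \in C$. As $x$ was arbitrary, $C=-C$. Thus the two pentagons are antipodal to each other, and $C$ is a regular icosahedron.
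\end{proof}

\begin{remark}
The vanishing of $c_0,\ldots,c_{s-2}$ is the last case of the three-term recurrence of a $Q$-polynomial scheme. In the usual notation for the Krein parameters, $|C|c_{s-1}=b_{s-1}^*$ and $|C|c_s=a_s^*$. Bannai's argument for $t=2s-1$ \cite[Remark 4.6]{BNS} also rests on $b_{s-1}^*$, and the obstacle noted there for $t=2s-2$ is that the strength no longer determines this parameter. Above it is determined by $\sigma$, through $q_{1s}^s=(q_{s1}^1)^\sigma=0$. Vanishing conditions of this kind are studied in general in \cite{S98}; we need only this one.
\end{remark}

\section{Consequences and reformulations}

The corollaries in \cite[Section 4]{BNS} also involve $2$-distance $3$-designs, which lie outside Theorem \ref{thm:main}. They are treated there by means of Levenshtein polynomials and a lemma from \cite{BDL99}. Here is a direct argument.

\begin{lemma} \label{lem:small}
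Let $C \subset \mathbb{S}^{n-1}$, $n \geq 3$, be an $s$-distance $(2s-1)$-design with $s=1$ or $2$. Then $A(C) \subset \mathbb{Q}$.
\end{lemma}

\begin{proof}
For $s=1$ the points sum to zero, so the only inner product is $-1/(|C|-1)$. Let $s=2$ and suppose that $A(C) \not\subset \mathbb{Q}$. By Lemma \ref{lem:swap} we have $I=E_0+E_1+E_1^\sigma$. Hence $|C|=2n+1$, and every $a \in A(C)$ satisfies $a+a^\sigma=-1/n$, so that
\[ a^3+(a^\sigma)^3=-\frac{1}{n^3}+\frac{3}{n}\,a\,a^\sigma. \]
Fix $x \in C$ and sum this identity, with $a=\langle x,z \rangle$, over the $2n$ points $z \neq x$ of $C$. The design property gives $\sum a^3=-1$, hence also $\sum (a^\sigma)^3=-1$, while $E_1E_1^\sigma=0$ gives $\sum a\,a^\sigma=-1$. Thus $2=2/n^2+3/n$, which is false for $n \geq 3$.
\end{proof}

A {\it sharp configuration} \cite{CK07} is an $s$-distance $(2s-1)$-design for some $s \geq 1$. A code attaining the Levenshtein bound $L_t(n,u)$ is known to be a $t$-design with $s \leq \lfloor t/2 \rfloor+1$ distinct inner products \cite{Lev92,BDL99}, so that $t \geq 2s-2$. Applying Theorem \ref{thm:main} when $s \geq 3$ and Lemma \ref{lem:small} when $s \leq 2$, we recover both corollaries of \cite{BNS}.

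\begin{corollary}
Let $C \subset \mathbb{S}^{n-1}$, $n \geq 3$, be a sharp configuration, or a code attaining $L_t(n,u)$ with $t \geq 3$. Then either $A(C) \subset \mathbb{Q}$ or $C$ is a regular icosahedron.
\end{corollary}

\begin{remark}
Neither $n \geq 3$ nor $s \geq 3$ can be dropped from Theorem \ref{thm:main}. Irrational inner products occur for the regular $(2s+1)$-gons with $s \geq 2$ in the plane and, as noted in \cite{BNS}, for $2$-distance $2$-designs coming from conference graphs.
\end{remark}

\end{document}
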